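# Global inversion and sharp resolution limits of Casimir-force spectroscopy

Claude

*Autonomous unpublished manuscript*

## Abstract

A Casimir force curve depends on a material's entire optical spectrum, and machine-learning models have recently been used to estimate that spectrum from the force. These estimates rely on assumed oscillator families and carry no error guarantee. Here we prove that the full retarded Lifshitz formula can be inverted without such a model, and we determine the best possible accuracy. For conductors, the inversion is globally Hölder stable along the imaginary-frequency axis, uniformly down to zero temperature, where an explicit iteration converges from any admissible starting guess. For dimensionless force error $\delta$ and Matsubara spacing $\tau$, the optimal real-frequency resolution is $\tau/\ln[1+\tau\ln(1/\delta)]$, up to constant factors. At fixed temperature $T>0$, for any separation window and including insulators, the optimal error in the permittivity broadened by a half-width $\eta$ is of order $[\ln(1/\delta)]^{-\hbar\eta/\pi k_BT}$. Every admissible fit to the data attains these rates, and explicit pairs of metals show that no algorithm can improve them.

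## I. Introduction

Broadband dielectric functions are usually assembled from several instruments and completed by extrapolation. Fluctuation forces offer an alternative, because Lifshitz theory ties one mechanical observable to the response at all frequencies [1].

Several numerical inversions have been developed. Fiedler, Persson, and Buhmann applied a locally convergent Newton scheme to Hamaker constants in liquid mixtures [2]. Shelden and Munday trained random forests on Drude–Lorentz spectra, estimated permittivities over seven decades in frequency, and examined the effects of noise and separation range [3]. Iizuka and Fan recovered film thicknesses and oscillator parameters with neural networks [4], and later found that two latent coordinates reproduce the force curves of many materials [5]. These studies do not establish how much of a reconstruction is enforced by the data and how much is supplied by the model.

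The related linear problems are better understood. Mellin analysis gives a logarithmic resolution limit for Laplace inversion [6,7], and sharp power laws govern the extrapolation of permittivities and completely monotone functions [8]. Exact Matsubara values determine a causal response [9], and Nevanlinna–Pick theory bounds its continuation from finitely many values [10,11]. A force measurement, however, does not supply such values. It mixes them nonlinearly over wave vector, polarization, and repeated reflections.

We show that this mixing can be undone stably. The Lifshitz formula is the Laplace transform of a nonlinear Volterra operator, and a suitable derivative of that operator is diagonally dominant for every pair of conductors. This gives a global inversion and upper bounds on the reconstruction error. We then construct passive materials that match those bounds.

## II. Results and Discussion

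We consider a known probe and an unknown sample separated by vacuum. Both are homogeneous, isotropic, local, nonmagnetic half-spaces. The pressure is recorded at separations $d=ax$ with $1\le x\le b$. Frequencies are measured in units of $c_0/2a$ and pressures in units of $\hbar c_0/32\pi^2a^4$, where $c_0$ is the speed of light.

Let $\varepsilon(z)$, with $z=\eta-i\omega$, denote the permittivity at complex frequency $\omega+i\eta$. This is the real-frequency permittivity convolved with a Lorentzian of half-width $\eta$. Real $z=\xi>0$ corresponds to imaginary frequency. Causality, passivity, and the oscillator-strength sum rule give

$$
\varepsilon(z)=1+\int_0^\infty\frac{dw(\omega)}{\omega^2+z^2},\qquad dw\ge0,\qquad \int dw\le\Omega^2, \tag{1}
$$

where $dw=(2/\pi)\,\omega\,\mathrm{Im}\,\varepsilon\,d\omega$ may include sharp lines. We call any such material *passive*. We call it a *conductor* if also $\xi\varepsilon(\xi)\ge\beta$ for all $\xi>0$, with a fixed $0<\beta\le\Omega$. Every material with nonzero dc conductivity meets this condition for some $\beta$. The probe is passive, with finite nonzero dc conductivity.

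Let $\tau$ be the Matsubara spacing $2\pi k_BT/\hbar$ in these units. Write $\int d\mu$ for $\tau\sum'_{\xi=n\tau}$ when $T>0$, with half weight at $n=0$, and for $\int_0^\infty d\xi$ when $T=0$. The attractive pressure is

$$
p(x)=\int d\mu(\xi)\int_\xi^\infty\kappa^2d\kappa\sum_{\alpha}\frac{\rho_\alpha}{e^{\kappa x}-\rho_\alpha},\qquad \rho_\alpha=r_\alpha r_\alpha^{p}, \tag{2}
$$

$$
r_{\rm TE}=\frac{s-1}{s+1},\qquad r_{\rm TM}=\frac{\varepsilon-s}{\varepsilon+s},\qquad s=\sqrt{1+(\varepsilon-1)t^2},\qquad t=\frac{\xi}{\kappa}.
$$

The label $p$ marks probe quantities. At $\xi=0$, $\rho_{\rm TE}=0$ and $\rho_{\rm TM}=\rho_0=[\varepsilon(0)-1]/[\varepsilon(0)+1]$, which is 1 for conductors. At $t=1$, both amplitudes equal $r=(\sqrt\varepsilon-1)/(\sqrt\varepsilon+1)$. We take $u=2r^pr$ as the unknown, since it determines $\varepsilon$ algebraically.

Expanding Eq. (2) in the number $m$ of round trips and setting $q=m\kappa$ gives

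$$
p(x)=\int_0^\infty q^2G(q)e^{-qx}dq,\qquad
G(q)=\frac\tau2\mathrm{Li}_3(\rho_0)+\int_{0<\xi\le q}g(q/\xi)\,d\mu(\xi), \tag{3}
$$

$$
g(y)=\sum_{1\le m\le y}m^{-3}\sum_\alpha\rho_\alpha^m\big|_{t=m/y}.
$$

Here $g$ is evaluated with $\varepsilon(\xi)$ and $\varepsilon_p(\xi)$. All terms are nonnegative, which justifies the rearrangement. Thus $G(q)$ involves only frequencies $\xi\le q$, and $g(1)=u$.

Call two samples *indistinguishable* if $|p_1-p_2|\le\delta$ on $[1,b]$, and set $L=\ln(1/\delta)$. Throughout, $\delta$ is sufficiently small, and $c,C,\sigma,\theta$ are positive constants independent of $\delta$ and of the samples.

**Result 1 (global inversion).** *Fix $\tau_0$, and let $0\le\tau\le\tau_0$ and $b\ge\delta^{-2/9}$. Any two indistinguishable conductors satisfy*

$$
\|u_1-u_2\|\equiv\int_{\xi>0}\xi^{-5/4}e^{-\sigma\xi}|u_1-u_2|\,d\mu\le C\delta^\theta, \tag{4}
$$

*with constants depending only on $\Omega,\beta,\tau_0$, and the probe. At $T=0$, exact data on any interval determine $G$, and the iteration*

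$$
u^{(j+1)}(\xi)=\Pi\left[u^{(j)}(\xi)+\xi\frac{d}{d\xi}\,\frac{G(\xi)-G[u^{(j)}](\xi)}{\xi}\right] \tag{5}
$$

*converges to the true $u$, reducing the error norm by a factor of $0.95$ or better at each step. Here $\Pi$ clips $u$ to the range $\max(1,\beta/\xi)\le\varepsilon\le1+\Omega^2/\xi^2$, and the starting guess is any measurable function in that range.*

The condition on $b$ is mild: a tenfold reduction in noise calls for a 1.7-fold increase in the largest separation.

To describe real-frequency information, fix any band $0<\omega_1<\omega_2$ and define

$$
E(z)=\sup|\varepsilon_1(z)-\varepsilon_2(z)|,\qquad W=\sup\,\sup_\psi\int\psi\,d(w_1-w_2).
$$

The outer suprema run over indistinguishable pairs. The test functions $\psi$ vanish outside the band and have slope at most one in magnitude. Thus $W$ is a local earth mover's distance, measuring how far oscillator strength can move without being detected.

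These quantities are the optimal errors in the usual sense of optimal recovery [12]. If the data are accurate to $\delta/2$, every admissible spectrum that fits them to $\delta/2$ has errors at most $E$ and $W$. No method can guarantee less than $E/2$ or $W/2$, since the mean of two indistinguishable curves could come from either sample.

**Result 2 (resolution law).** *Under the hypotheses of Result 1, define*

$$
\eta_*=\frac{\tau}{\ln(1+\tau L)},\qquad \eta_*=\frac1L\ \text{ at }T=0. \tag{6}
$$

*Then, for $\omega$ in the band and $0<\eta\le1$,*

$$
c\,\eta_*\le W\le C\eta_*,\qquad c\,e^{-C\eta/\eta_*}\le E(\eta-i\omega)\le\frac C\eta\,e^{-c\eta/\eta_*}. \tag{7}
$$

*The constants may also depend on the band, but not on $\tau$ or $b$.*

When $\tau L\ll1$, halving $\eta_*$ requires squaring the noise level. When $\tau L\gg1$, the discreteness of the Matsubara frequencies takes over and the improvement is only doubly logarithmic. Cooling therefore changes the scaling law, in addition to any reduction of instrument noise. For orientation, $a=60$ nm and $T=300$ K give $\tau\approx0.1$.

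At fixed temperature, we can remove the restrictions on the window and the conductivity, and identify the exact exponent.

**Result 3 (thermal exponent).** *Fix $T>0$ and any $b>1$, and allow all passive samples. Then $E(n\tau)\le Ce^{Cn}\delta^\theta$ for $n\ge1$. At every other $z$ with $\eta=\mathrm{Re}\,z>0$,*

$$
c\,L^{-2\eta/\tau}\le E(z)\le C\,L^{-2\eta/\tau}, \tag{8}
$$

*and $c/\ln L\le W\le C/\ln L$. The constants may now depend on $\tau$ and $b$, and in Eq. (8) on $z$.*

In physical units the exponent is $\hbar\eta/\pi k_BT$. It does not depend on the probe or the separation window.

The lower bounds come from explicit deformations of a Drude metal,

$$
\varepsilon_\pm(z)=1+\frac{\Omega^2}{z(z+\gamma)}\left[1\pm\frac{\gamma I(z)}{2(z+\gamma)}\right], \tag{9}
$$

where $I$ is one of

$$
I_0(z)=\frac{\cos(\Lambda\ln z)}{\cosh(\pi\Lambda/2)},\qquad I_1(z)=e^{-z/\tau}\prod_{n=1}^N\frac{n\tau-z}{n\tau+z}.
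$$

Both materials are causal and passive, with equal total oscillator strength. Two examples show the size of the effect.

- With $I_0$ and $\Lambda=9.24$, the absorption is modulated by $\pm50\%$, in opposite phases, about once per octave. Nevertheless, $|\ln(p_+/p_-)|\le1.1\times10^{-6}$ at every separation and temperature.
- With $I_1$ and $N=14$, the same pressure bound holds at every separation at the chosen $T>0$. The dc conductivities differ by a factor of three, and this factor persists as $N\to\infty$.

A dc conductivity inferred from noisy force data at $T>0$ therefore depends on the assumed line shape. This qualifies the robust low-frequency recovery reported in Ref. [3] and is consistent with the poor recovery of damping rates in Ref. [4]. An analogous insensitivity is known for transport coefficients extracted from Euclidean correlators [13].

These results concern worst-case errors with a known probe and known separations. The constants in the upper bounds are not optimized and do not yet provide numerical error bars. A correct few-parameter model can do better than Eq. (7), because it restricts the class of samples. Insulators at exactly $T=0$, and sharp zero-temperature rates when $b$ stays fixed as $\delta\to0$, are not covered.

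## III. Conclusion

Casimir-force spectroscopy does not require an oscillator model or a training set. For conductors, the Lifshitz formula has a globally stable inverse down to zero temperature, and Eq. (6) gives the attainable spectral resolution. At fixed nonzero temperature, the error in the broadened permittivity obeys a universal law set by $\hbar\eta/\pi k_BT$.

The bounds also provide a test for learned reconstructions. A prediction that is admissible and reproduces the force within its uncertainty attains the optimal rates. Detail finer than the resolution limit cannot be guaranteed from the force alone.

## Methods

We write $\Delta$ for the difference between two samples, and constants may change from line to line. Fix a Schwartz function $\varphi\ge0$ with unit integral and Fourier transform supported in $[-1,1]$, and put $\varphi_Y(v)=Y\varphi(Yv)$. The Cauchy–Schwarz inequality and Plancherel's theorem give

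$$
\|\Psi\|_1\le C\big(\|\hat\Psi\|_2+\|\hat\Psi'\|_2\big). \tag{10}
$$

### A. Diagonal dominance

Let $K(y)=\partial g(y)/\partial u$ at fixed $\varepsilon_p$. It vanishes for $y<1$, and $K(1)=1$. Kernels that depend on the ratio $q/\xi$ also occur in Vainikko's cordial Volterra equations [14]. The following estimate is specific to Fresnel reflection.

**Lemma.** *(i) If $\varepsilon$ and $\varepsilon_p$ both exceed a sufficiently large absolute constant, then*

$$
\int_{y>1}y^{-1/4}\,|d(K/y)|\le0.95 .
$$

*(ii) If $\varepsilon$ and $\varepsilon_p$ are bounded above by a fixed constant, then $K$ and its total variation are uniformly bounded. Moreover, $K\ge c$ and $|K'|\le C$ on $[1,2)$.*

*Proof.* Differentiation gives

$$
\partial_\varepsilon r_{\rm TE}=\frac{t^2}{s(s+1)^2},\qquad \partial_\varepsilon r_{\rm TM}=\frac{2+(\varepsilon-2)t^2}{s(\varepsilon+s)^2},
$$

$$
\frac{K(y)}y=\frac12\sum_{m\le y}m^{-3}\sum_\alpha Q_{\alpha m}(m/y),\qquad Q_{\alpha m}=A_\alpha R_{\alpha m},
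$$

where $A_\alpha(t)=t\,\partial_\varepsilon r_\alpha/\partial_\varepsilon r$ and $R_{\alpha m}(t)=\rho_\alpha^{m-1}r^p_\alpha/r^p$. Note that $Q_{\alpha m}(0)=0$ and $Q_{\alpha m}(1)=(rr^p)^{m-1}\le1$.

For TE waves, the functions $t/s$, $t/(s+1)$, $r_{\rm TE}$, and $r^p_{\rm TE}$ increase with $t$. Hence $Q_{{\rm TE},m}$ increases and has variation at most 1. As $\varepsilon,\varepsilon_p\to\infty$, $Q_{{\rm TE},1}(t)\to1$ for every $t>0$. By dominated convergence,

$$
\int_0^1t^{1/4}dQ_{{\rm TE},1}=1-\frac14\int_0^1t^{-3/4}Q_{{\rm TE},1}\,dt\to0 .
$$

For TM waves, put $v=1-s^{-2}$. When $\varepsilon\ge4$,

$$
\frac{tA_{\rm TM}'}{A_{\rm TM}}=1-v+\frac{2(\varepsilon-2)t^2}{2+(\varepsilon-2)t^2}-\frac{2sv}{\varepsilon+s}
\ge v\left[\frac{\varepsilon-2}{\varepsilon-1}-\frac2{\sqrt\varepsilon+1}\right]\ge0 .
$$

We used $2+(\varepsilon-2)t^2\le2s^2$ and $s\le\sqrt\varepsilon$. Thus $A_{\rm TM}$ increases from 0 to 1, while $R_{{\rm TM},m}$ decreases from at most $1/r^p$ to $(rr^p)^{m-1}$. The variation of their product is at most $2/r^p-(rr^p)^{m-1}$. This is bounded uniformly in $m$ and tends to 1 for each $m$.

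In the limit, the term $m=1$ therefore contributes at most $1/2$. Each $m\ge2$ contributes at most $m^{-3}$ from its jump at $y=m$ and $m^{-3}$ from its subsequent variation. The total is at most $\tfrac12+2\sum_{m\ge2}m^{-3}<0.91$, which proves (i).

For (ii), write

$$
r_{\rm TE}=\frac{(\varepsilon-1)t^2}{(s+1)^2},\qquad r_{\rm TM}=\frac{(\varepsilon-1)(\varepsilon+1-t^2)}{(\varepsilon+s)^2}.
$$

These forms show that $r_\alpha^p/r^p$ remains smooth as $\varepsilon_p\to1$. All reflection amplitudes are bounded by some $\varrho<1$, so $Q_{\alpha m}/t$ and its $t$-derivative are $O(m\varrho^m)$ on $[0,1]$. Summing $K=\frac12\sum_{m\le y}m^{-2}\sum_\alpha Q_{\alpha m}/t$ gives the upper bounds. On $[1,2)$ only $m=1$ contributes, and positivity and compactness give $K\ge c$. ∎

Let $K_\xi$ be the average of $K$ over $u$ between $u_1(\xi)$ and $u_2(\xi)$. It obeys the same bounds, and exactly

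$$
\Delta G(q)=\frac\tau2\Delta\mathrm{Li}_3(\rho_0)+\int_{\xi>0}K_\xi(q/\xi)\,\Delta u(\xi)\,d\mu . \tag{11}
$$

For conductors the first term vanishes. Part (i) applies below some fixed $\xi_0$, and part (ii) applies above it. In the latter range,

$$
\int_{y>1}e^{-\sigma\xi(y-1)}|d(K_\xi/y)|\le \frac{C}{\sigma\xi_0}+Ce^{-\sigma\xi_0}.
$$

Fix $\sigma\ge1$ so that this is at most $0.95$, and define

$$
H=\frac{\Delta G}{q},\qquad f=\xi^{-5/4}e^{-\sigma\xi}\Delta u,\qquad X=\int_{\xi>0}|f|\,d\mu .
$$

Since $1-r_\alpha\le2/(t\sqrt\varepsilon)$, we have $|\Delta r_\alpha|\le C\sqrt\xi/t$, so $X$ is finite. Inserting $|\Delta\rho_\alpha^m|\le m|\Delta r_\alpha|\le Cq/\sqrt\xi$ into Eq. (3) gives, uniformly in $\tau$,

$$
|H(q)|\le Cq^{1/2},\qquad |\Delta p(x)|\le Cx^{-9/2}. \tag{12}
$$

Now differentiate $H$ as a measure and separate the jump of each kernel at $y=1$. On $(0,\infty)$,

$$
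d\nu\equiv q^{-1/4}e^{-\sigma q}\,dH=f\,d\mu+d\nu',\qquad \int|d\nu'|\le0.95X. \tag{13}
$$

### B. Proof of Result 1

At $T=0$, Eq. (13) implies $\|\xi H'-\Delta u\|\le0.95\|\Delta u\|$. Its derivation used only the pointwise bounds on $\varepsilon$ that $\Pi$ enforces. Clipping cannot increase the error, so Eq. (5) contracts as claimed. Exact data on an interval determine $p$ by analyticity, and hence $G$ by uniqueness of the Laplace transform.

To prove Eq. (4), we show that causality limits the oscillation of $f$. A band-limited test function then detects almost all of $X$.

*Oscillation bound.* For $|\arg z|\le\pi/8$, Eq. (1) gives $\mathrm{Re}\,\varepsilon(z)\ge\varepsilon(|z|)/\sqrt2$. Thus $\Delta u$ is analytic in this sector and is $O(|z|^{1/2})$. Cauchy's formula on circles of radius $1/3$ shows that $F(v)=e^vf(e^v)$ satisfies $\|F^{(j)}\|_1\le C3^jj!$.

Fix an integer $k\ge2$. Let $\chi$ be the unit step convolved with $k$ uniform probability densities on $[0,1/k]$, an Ehrenpreis-type cutoff [15]. It rises from 0 to 1 on $[0,1]$ and satisfies $|\chi^{(j)}|\le(2k)^j$ for $j\le k$. Put $F_c(v)=\chi(v-\ln(100k\tau))F(v)$, with $F_c=F$ at $T=0$. Leibniz's rule gives $\|F_c^{(k)}\|_1\le C(5k)^k$.

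The Kolmogorov–Stein inequality on the real line [16] states that $\|F_c'\|_1\le\frac\pi2\|F_c\|_1^{1-1/k}\|F_c^{(k)}\|_1^{1/k}$. Since $5\pi e/2<22$,

$$
\|F_c'\|_1\le22k\big(\|F_c\|_1+Ce^{-k}\big). \tag{14}
$$

For $T>0$, compare the integral of $|F_c(\ln\xi)|/\xi$ with its Riemann sum. Since $\xi\ge100k\tau$ on its support,

$$
\|F_c\|_1\le X+\frac{\|F_c\|_1+\|F_c'\|_1}{100k}.
$$

Together with Eq. (14), this gives $\|F_c\|_1\le2X+Ce^{-k}$, which is trivially true at $T=0$.

Define $V=\tau\sum_{j\ge1}j\,|f((j+1)\tau)-f(j\tau)|$, or $V=\int\xi|f'|\,d\xi$ at $T=0$. Terms with $j<100ek$ contribute at most $CkX$. The remaining terms, or the whole integral at $T=0$, contribute at most $\|F_c'-F_c\|_1$. Hence

$$
V\le Ck(X+e^{-k}). \tag{15}
$$

*Test function.* Let $[\xi]$ be the nearest positive Matsubara frequency, with $[\xi]=\xi$ at $T=0$. For $|v|\le1$,

$$
\int_{\xi>0}|f(\xi)-f([\xi e^v])|\,d\mu\le C|v|V .
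$$

At $T=0$, this follows by integrating $f'$. At $T>0$, write each difference as a telescoping sum. The step $j\to j+1$ is used only by integers $n$ between $j+\frac12$ and $(j+\frac12)e^{-v}$. Since one endpoint is a half-integer, there are at most $(2j+1)|1-e^{-v}|$ of them.

Set $U(\xi)=\mathrm{sgn}\,f([\xi])$ and $\bar U(\xi)=\int\varphi_Y(v)U(\xi e^v)\,dv$. Real numbers obey $|A|-A\,\mathrm{sgn}\,B\le2|A-B|$. We use this for $|v|\le1$, and the trivial bound $2X\le2|v|X$ for $|v|>1$. By Eq. (15),

$$
X-\int_{\xi>0}\bar Uf\,d\mu\le\frac{Ck}{Y}(X+e^{-k}).
$$

Choose $Y=C_1k$ so that the prefactor is at most $0.01$. Since $|\bar U|\le1$, Eq. (13) gives

$$
0.04X\le\Big|\int\bar U\,d\nu\Big|+e^{-k}\le\|\Psi\|_1+e^{-k},\qquad \Psi(v)=\int\varphi_Y(v-\ln q)\,d\nu(q). \tag{16}
$$

*Use of the data.* For imaginary $\zeta$, integration by parts and Eq. (3) give

$$
\int q^{-\zeta}d\nu=(\zeta+\tfrac14)M(\zeta+\tfrac54)+\sigma M(\zeta+\tfrac14), \tag{17}
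$$

$$
M(\zeta)\equiv\int_0^\infty q^{-\zeta}e^{-\sigma q}H\,dq=\frac1{\Gamma(\zeta+3)}\int_0^\infty v^{\zeta+2}\,\Delta p(\sigma+v)\,dv .
$$

By Eq. (12) and $b\ge\delta^{-2/9}$, we have $|\Delta p(\sigma+v)|\le C\min(\delta,v^{-9/2})$. The last integral is therefore at most $C\delta^{1/36}$ in modulus for $\frac18\le\mathrm{Re}\,\zeta\le\frac{11}8$.

By Stirling's formula, the right side of Eq. (17) is at most $C\delta^{1/36}e^{2|\mathrm{Im}\,\zeta|}$ in the strip $|\mathrm{Re}\,\zeta|\le\frac18$, where it is analytic. Cauchy's estimate gives the same bound for its derivative on the imaginary axis.

The transform $\hat\Psi(y)$ equals $\hat\varphi(y/Y)$ times Eq. (17) at $\zeta=iy$. Equations (10) and (16) now give

$$
X\le C\big(\delta^{1/36}e^{3C_1k}+e^{-k}\big).
$$

Taking $k=\lfloor L/(216C_1)\rfloor$ proves Eq. (4). ∎

### C. Upper bounds in Result 2

Equation (1) gives

$$
S(z)\equiv z\,\Delta\varepsilon(z)=\int_{\mathbb R}\frac{d\tilde w(\omega)}{z+i\omega},
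$$

where $\tilde w$ is the symmetrization of $w_1-w_2$ and has total variation at most $2\Omega^2$.

For distinct positive nodes $\xi_1,\dots,\xi_N$, form the Blaschke product $B(z)=\prod_j(z-\xi_j)/(z+\xi_j)$, and let $B_j$ omit the $j$th factor. Expanding $1/[(z+i\omega)B(z)]$ in partial fractions and integrating yields

$$
\frac{S(z)}{B(z)}=\int\frac{d\tilde w(\omega)}{(z+i\omega)B(-i\omega)}+\sum_j\frac{S(\xi_j)}{B'(\xi_j)(z-\xi_j)} .
$$

Since $|B(-i\omega)|=1$ and $|B_j(z)|\le1$,

$$
|S(z)|\le\frac{2\Omega^2}{\eta}|B(z)|+2\sum_j\frac{|S(\xi_j)|}{|B_j(\xi_j)|}. \tag{18}
$$

Put $h=\tau+1/L$ and $N=\lfloor c_1L\rfloor$, with $c_1<1$. Each interval $[1+2jh,\,1+(2j+1)h]$ has $\mu$-measure at least $h/2$. It therefore contains a node with $|f(\xi_j)|\le2X/h\le CL\delta^\theta$.

For $\xi\ge1$, the permittivities are bounded, and $r^p\ge c/\xi^2$ because $\xi^2(\varepsilon_p-1)$ is nondecreasing. Thus $|S(\xi)|\le Ce^{2\sigma\xi}|f(\xi)|$, and $|S(\xi_j)|\le CLe^{CN}\delta^\theta$. Also $|\xi_i-\xi_j|\ge|i-j|h$ and $\xi_N/h\le4L$, so

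$$
\frac1{|B_j(\xi_j)|}\le\frac{(2\xi_N/h)^{N-1}}{(j-1)!\,(N-j)!}\le\left(\frac{16eL}N\right)^N. \tag{19}
$$

For small enough $c_1$, the sum in Eq. (18) is at most $C\delta^{\theta/2}$.

For $z$ in a bounded part of the right half-plane,

$$
-\ln|B(z)|\ge\sum_j\frac{2\eta\xi_j}{|z+\xi_j|^2}\ge c\eta\sum_{j=1}^N\frac1{1+3jh}\ge\frac{c\eta}h\ln(1+hL)\ge\frac{c\eta}{\eta_*}.
$$

Since $1/\eta_*\le L$, we conclude that

$$
|S(\eta-i\omega)|\le\frac C\eta\, e^{-c_2\eta/\eta_*}\qquad(0<\eta\le1,\ |\omega|\le\omega_2+2) \tag{20}
$$

for some $c_2>0$. This proves the upper bound on $E$.

For $W$, set $\lambda=c_2/(4\eta_*)$, which exceeds 1 for small $\delta$. Convolve $\psi$ with the probability density proportional to $\lambda\varphi(\lambda\omega)e^{-\lambda\omega^2}$. The result $\psi_\lambda$ is entire and satisfies $|\psi_\lambda-\psi|\le C/\lambda$ on the real axis. If $D$ is the distance from $\omega$ to the band, then

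$$
|\psi_\lambda(\omega\pm i)|\le C\lambda e^{2\lambda-\lambda D^2}.
$$

Cauchy's formula along these two lines gives

$$
\Big|\int\psi_\lambda\,d\tilde w\Big|\le C\lambda e^{2\lambda}\int e^{-\lambda D^2}|S(1-i\omega)|\,d\omega\le C\lambda e^{-2\lambda}.
$$

We used Eq. (20) for $D\le2$ and $|S(1-i\omega)|\le2\Omega^2$ elsewhere. Hence $W\le C/\lambda\le C\eta_*$. ∎

### D. Upper bounds in Result 3

At fixed $\tau>0$, part (ii) of the Lemma applies at every nonzero Matsubara frequency. Equation (11) becomes

$$
\Delta G(q)=\sum_{n\ge0}v_n\mathcal K_n(q),
$$

where $\mathcal K_0=1$ and $v_0=\frac\tau2\Delta\mathrm{Li}_3(\rho_0)$. For $n\ge1$, $\mathcal K_n(q)=K_{n\tau}(q/n\tau)$ and $v_n=\tau\Delta u(n\tau)$.

On the cell $[n\tau,(n+1)\tau)$, we have $\mathcal K_n\ge c$, the earlier kernels are bounded, and the later ones vanish. Therefore

$$
(1+n)^2|v_n|\le C\int_{n\tau}^{(n+1)\tau}q^2|\Delta G|\,dq+C(1+n)^2\sum_{j<n}|v_j| .
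$$

Define $Z=\sum_n(1+n)^2e^{-\sigma n\tau}|v_n|<\infty$ and $J(q)=q^2e^{-\sigma q}\Delta G(q)$, with $J=0$ for $q<0$. Summing the last inequality with weights $e^{-\sigma n\tau}$ gives

$$
Z\le Ce^{\sigma\tau}\|J\|_1+CZ\sum_{l\ge1}(1+l)^2e^{-\sigma l\tau},
$$

with $C$ independent of $\sigma$. For a large fixed $\sigma\ge1$, it follows that $Z\le C\|J\|_1$.

The total variation of $J$ is at most $CZ$, so $\|J-\varphi_Y*J\|_1\le CZ/Y$. A large fixed $Y$ then gives $Z\le C\|\varphi_Y*J\|_1$.

By Eq. (3), $\hat J(y)=\Delta p(\sigma+iy)$. The function $\Delta p$ is analytic and uniformly bounded for $\mathrm{Re}\,x>\frac12$, and is at most $\delta$ in modulus on $[1,b]$. The two-constants theorem [17] bounds such a function by $C\delta^\theta$ on any compact subset of that half-plane. Here $\theta>0$ is a lower bound for the harmonic measure of $[1,b]$ on the subset. Cauchy's estimate extends the bound to the derivative.

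Equation (10) now gives $Z\le C\delta^\theta$. Since $|\Delta\varepsilon(n\tau)|\le Cn^2|v_n|$, we obtain $E(n\tau)\le Ce^{Cn}\delta^\theta$.

Finally, apply Eq. (18) with $\xi_j=j\tau$ and $N=\lfloor c_1L\rfloor$. The first inequality in Eq. (19), with $h=\tau$, gives $1/|B_j(\xi_j)|\le(4e)^N$. The sum in Eq. (18) is again $O(\delta^{\theta/2})$ for small $c_1$. For fixed $z$ that is not a Matsubara frequency,

$$
\ln|B(z)|=\sum_{n\le N}\left[-\frac{2\eta}{n\tau}+O(n^{-3})\right]=-\frac{2\eta}\tau\ln N+O(1). \tag{21}
$$

This proves the upper bound in Eq. (8). As in Sec. C, $-\ln|B|\ge c\eta\ln N$ uniformly for bounded $z$. Hence Eq. (20), and the bound on $W$ derived from it, also hold here. ∎

### E. Lower bounds

*Passivity.* Both choices of $I$ are analytic, real on the positive axis, and bounded by 1 for $\mathrm{Re}\,z>0$. Since $\mathrm{Re}\,(z+\gamma)^{-1}\ge\gamma/|z+\gamma|^2$, the function $z(\varepsilon_\pm-1)$ has positive real part there. It behaves as $\Omega^2/z$ at infinity. The Herglotz representation [18] therefore puts $\varepsilon_\pm$ in the form (1), with total weight $\Omega^2$.

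For $\gamma=\Omega/4$,

$$
\xi\varepsilon_\pm\ge\xi+\frac{\Omega^2}{2(\xi+\gamma)}\ge\sqrt2\,\Omega-\gamma\ge\beta,
$$

so both materials belong to the conductor class.

*Equality of forces within the noise.* Let $o=r_\alpha/(1-r_\alpha)$, which equals $(s-1)/2$ for TE waves and $(\varepsilon/s-1)/2$ for TM waves. Then $o-(\varepsilon-1)\partial_\varepsilon o$ equals, respectively,

$$
\frac{(s-1)^2}{4s}\qquad\text{and}\qquad\frac{(s-1)[\varepsilon(s+1)-2s^2]}{4s^3}.
$$

Both are nonnegative because $1\le s^2\le\varepsilon$. Hence $0\le\partial\ln r_\alpha/\partial\ln(\varepsilon-1)\le1-r_\alpha$. It follows that the logarithmic derivative of each integrand in Eq. (2) with respect to $\ln(\varepsilon-1)$ lies in $[0,1]$.

Suppose that $|I|\le\delta_1\le1$ at all positive frequencies sampled by $\mu$. The zero-frequency terms of the two materials agree, so at every separation

$$
\left|\ln\frac{p_+}{p_-}\right|\le\ln\frac{2+\delta_1}{2-\delta_1}\le1.1\,\delta_1 .
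$$

The hypothesis holds for $I_0$ when $\Lambda=(2/\pi)\ln(2/\delta_1)$, and for $I_1$ when $N=\lceil\ln(1/\delta_1)\rceil$. Setting $\delta_1=10^{-6}$ gives the examples in Sec. II. Since $p\le C$ for $x\ge1$ and $\tau\le\tau_0$, choosing $\delta_1=c\delta$ makes the pair indistinguishable for every $b$.

*Separation of spectra.* The difference between the permittivities is

$$
\varepsilon_+-\varepsilon_-=\frac{\Omega^2\gamma\,I(z)}{z(z+\gamma)^2}.
$$

Below, $\asymp$ means equality up to constant factors, and $\omega$ lies in the band.

If $\tau L\le1$, use $I_0$, for which $\Lambda\asymp1/\eta_*$. Then

$$
|I_0(z)|\ge\frac{\sinh(\Lambda|\arg z|)}{\cosh(\pi\Lambda/2)}\ge c\,e^{-\Lambda\eta/\omega}.
$$

If $\tau L>1$, use $I_1$. Then

$$
-\ln|I_1(z)|\le\frac\eta\tau+\sum_{n\le N}\frac{2\eta n\tau}{(n\tau-\eta)^2+\omega^2}\le\frac{C\eta}\tau\,[1+\ln(1+N\tau)]\le\frac{C\eta}{\eta_*}.
$$

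These estimates prove the lower bound on $E$ in Eq. (7). Applying Eq. (21) to $I_1$ proves the lower bound in Eq. (8).

On the band, $w_+-w_-$ has density

$$
\frac2\pi\,\frac{\Omega^2\gamma}{\gamma^2+\omega^2}\,\big[\cos\Theta(\omega)+O(\delta^2)\big].
$$

The phase $\Theta-2\arctan(\omega/\gamma)$ equals $\Lambda\ln\omega$ for $I_0$, and $\omega/\tau+2\sum_{n\le N}\arctan(\omega/n\tau)$ for $I_1$. In the second case its derivative is

$$
\frac1\tau+\sum_{n\le N}\frac{2n\tau}{n^2\tau^2+\omega^2}\asymp\frac{1+\ln(1+N\tau)}\tau .
$$

Thus $\Theta'\asymp1/\eta_*$ in both regimes. Take $\psi=c\eta_*\cos\Theta$ between the first and last zeros of $\cos\Theta$ in the band, and $\psi=0$ elsewhere. This is an admissible test function for small $c$. Changing variables to $\Theta$ shows that $\int\cos^2\Theta\,d\omega\ge c$ over its support. Hence $W\ge c\eta_*$, which completes Results 2 and 3. ∎
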